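# Inverse-Square Law for the Squeezing of Atoms by a Pulsed Optical Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast cold atoms can be localized by $N$ identical pulses of a standing light wave when only the delays between the pulses are adjustable. Accumulative squeezing reduces the localization factor as $N^{-1/2}$. We construct sequences that reduce it as $N^{-2+\eta}$ for any $\eta>0$, classically and quantum-mechanically, at any pulse strength and temperature. The exponent 2 is optimal for quantum atoms at every temperature and for classical atoms at every nonzero temperature.

## I. Introduction

A short pulse of a standing light wave acts on cold atoms as an array of thin lenses. This is of interest for atom lithography, and the same model describes the orientation of a planar rotor by laser pulses. The lenses have strong aberrations, and they leave behind the atoms that start near the maxima of the potential. Both defects contribute to the localization factor $L=\langle 1-\cos x\rangle$, where $x$ is the lattice phase at the position of the atom.

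Averbukh and Arvieu [1] showed that $L$ decreases as $N^{-1/2}$ if each of $N$ kicks is applied at a moment of maximal squeezing. Leibscher and Averbukh [2] applied this accumulative strategy to thermal atoms in a lattice. They also found numerically that other delays do better for up to five kicks, but gave no law for the optimum. The strategy was analyzed further in [3] and demonstrated with cesium atoms in [4]. Multilayer light masks were optimized in [5], and aberrations of Gaussian atom lenses were canceled in [6] by combining attractive and repulsive kicks of different widths. In control theory, approximate controllability has been proved for the Schrödinger [7] and Liouville [8] equations when the sine and cosine components of the potential are independent controls of either sign. These results give no rate for a fixed lattice with identical kicks. To our knowledge, $N^{-1/2}$ is the best decay law obtained for that problem so far.

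Let $L_N$ be the infimum of $L$ over all timings of $N$ identical kicks. We prove that for every kick strength, every temperature and every $\eta>0$,

$$L_N\le C\,N^{-2+\eta},\tag{1}$$

both classically and quantum-mechanically, with $C$ independent of $N$. We also prove $L_N\ge cN^{-2}$, except for classical atoms at exactly zero temperature. Apart from that case, therefore,

$$\lim_{N\to\infty}\frac{\ln L_N}{\ln N}=-2.\tag{2}$$

The sequence has three stages. The first collects the atoms in the potential wells, the second splits each cloud in two, and the third refocuses both halves with a lens corrected to high order. In Sec. II we construct it and analyze it classically. Section III extends the estimates to quantum motion, and Sec. IV summarizes the results.

## II. Optimal squeezing: classical treatment

We use the dimensionless model of [2],

$$H=\frac{p^2}{2}-P\cos x\sum_{k=1}^{N}\delta(\tau-\tau_k),\qquad P>0.\tag{3}$$

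Initially the atoms are uniform in $x$ and have a Gaussian momentum distribution of width $\sigma\ge0$. As in the optimized sequences of [2], kicks may coincide, and we call such a group a *bunch*. By continuity, $L_N$ is unchanged if all delays must be positive. Surplus kicks can be applied at the observation time, so it suffices to use at most $N$ of them.

Our upper bound uses only two properties of the initial phase-space density $f$ on one lattice period: the norm $\|f\|_{3/2}=(\int f^{3/2}dx\,dp)^{2/3}$ is finite, and the momentum tails are at most Gaussian. The case $\sigma=0$ is reduced to this one by a preliminary kick and a long flight. By the Riemann–Lebesgue lemma, the distribution then tends weakly to $f=(2\pi^2)^{-1}(P^2-p^2)^{-1/2}$ on $|p|<P$, which has both properties. For any fixed subsequent sequence, $L$ averages a bounded continuous function and so tends to its value for this $f$.

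### A. Limits to squeezing

The kicks change any momentum by at most $NP$. For $\sigma>0$, Liouville's theorem therefore bounds the final density at $(x,p)$ by the largest initial density within $NP$ of $p$. Integration over $p$ shows that the spatial density is at most $1/(2a)$, where $a=\pi/(1+\sqrt{2/\pi}\,NP/\sigma)$. Under this constraint $L$ is smallest for the uniform distribution on $[-a,a]$, and

$$L_N\ge1-\frac{\sin a}{a}\simeq\frac{\pi^3\sigma^2}{12N^2P^2}.\tag{4}$$

There is also an obstacle to approaching this limit. For atoms starting at rest near the origin, write $x=\alpha_1x_0+\alpha_3x_0^3+\dots$ and $p=\beta_1x_0+\beta_3x_0^3+\dots$. The quantity $\alpha_1\beta_3-\beta_1\alpha_3$ is conserved in flight, and each kick increases it by $P\alpha_1^4/6$. It is positive after the first kick, so $\alpha_1$ and $\alpha_3$ never vanish together. Thus no sequence removes the spherical aberration on the axis. This is an analog of Scherzer's theorem in electron optics [9], and it is the reason for splitting the cloud.

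### B. Capture and splitting by a chirped pulse train

Fix an integer $R\ge1$ and put

$$J=3R,\qquad \gamma=\frac1{50(J+2)},\qquad \beta=1-\gamma\epsilon,$$

where $\epsilon>0$ is fixed and small enough for this $\gamma$. A further parameter $h$ will tend to zero. Below, $C$ and $c$ denote positive constants that may depend on $R,\epsilon,P,\sigma$, but not on $h$ or $N$. The constants $c_1,c_2,\kappa$ are absolute. The symbol $O(h^\infty)$ means smaller than every power of $h$.

Let $t_n=h\beta^n$. Step $n=0,1,\dots$ of the train is a bunch of $m_n=\lceil K/(Pt_{n+1})\rceil$ kicks followed by a flight of duration $t_{n+1}$. The variables $z_n=(x_n,v_n)$ before step $n$, with $v_n=t_np_n$, obey

$$v_{n+1}=\beta v_n-K_n\sin x_n,\qquad x_{n+1}=x_n+v_{n+1},\tag{5}$$

where $K_n=m_nPt_{n+1}=K+O(t_n)$. We denote by $\Phi$ this map with $K_n$ replaced by $K$. It is the dissipative standard map [10], although here the friction comes only from rescaling the momentum.

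For two choices of $K$, the map $\Phi$ takes exactly the form

$$w_{n+1}=w_n-\epsilon[\gamma w_n+U'(q_n)],\qquad q_{n+1}=q_n+\epsilon w_{n+1}.\tag{6}$$

*Capture.* For $K=\epsilon^2$ we set $q=x$ (mod $2\pi$), $w=v/\epsilon$ and $U=-\cos q$.

*Splitting.* For $K=2(1+\beta)+\epsilon^2$ we set $q_n=(-1)^nx_n/\epsilon$ and $w_n=(-1)^n(2x_n-v_n)/\epsilon^2$, with $x$ measured from the nearest multiple of $2\pi$. Substitution gives Eq. (6) with

$$U'(q)=-q+K\,\frac{\epsilon q-\sin\epsilon q}{\epsilon^3}.$$

As $\epsilon\to0$, $U$ tends to the double well $-q^2/2+q^4/6$ with all derivatives. Its minima correspond to $x=\pm x_*$, where $x_*\simeq\epsilon\sqrt{3/2}$ lies in $(0,\pi/2)$.

We treat both cases together, in the region $|w|\le3$, with $|q|\le3$ in the second case. There $|U''|\le20$. The equilibria are nondegenerate minima of height $E_m$ and one saddle of height $E_s$, at which $U''=-1$. We introduce the modified energy

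$$E=\frac{w^2}{2}+U(q)+\alpha wU'(q),\qquad\alpha=\frac{\gamma}{40}.$$

It is even in $(q,w)$, so the factor $(-1)^n$ does not affect it. Let $\Omega$ be the set $E\le E_s+1$, repeated in every lattice cell. It stays away from the boundary of the region.

We will establish the following property of the train.

**Capture property.** *There is a number of steps $n_f=O(\ln h^{-1})$, with $t_{n_f}\ge h^\kappa$, for which the following holds. If the initial weight outside $\Omega$ is $\varpi$, then the final weight farther than $Ch^{2/5}$ from the minima is at most $2\varpi+Ch^R$.*

Such a train uses at most $Ch^{-\kappa}$ kicks. It is essential that $\kappa$ does not depend on $R$.

With the quantum problem in mind, we consider not only trajectories but all *chains*, that is, sequences with

$$|z_{n+1}-\Phi(z_n)|\le t_n^{2/5}.\tag{7}$$

Trajectories of Eq. (5) are chains when $h$ is small. Put $\delta=h^{2/5}$, and let $d$ be the distance in the $(q,w)$ plane to the nearest equilibrium. Then $w^2+U'^2$ is comparable to $d^2$, with absolute constants.

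One step of Eq. (6) is a displacement $\epsilon Y+O(\epsilon^2d)$, where $Y=(w,-\gamma w-U')$. We have $\nabla E=O(d)$ and

$$Y\cdot\nabla E=-(\gamma-\alpha U'')w^2-\alpha\gamma wU'-\alpha U'^2\le-\frac\alpha2(w^2+U'^2).$$

The second-order terms change $E$ by $O(\epsilon^2d^2)$, which is negligible for $\epsilon\ll\gamma$. The error allowed in Eq. (7) changes it by at most $C\delta(d+\delta)$. Absorbing the cross term, we obtain

$$E_{n+1}\le E_n-c_1\gamma\epsilon\,d_n^2+C\delta^2.\tag{8}$$

In particular, a chain that starts in $\Omega$ remains there.

Let $g(E)$ be the distance from $E$ to the nearer of $E_s$ and $E_m$. Since $\nabla E$ vanishes at the equilibria, $g$ is at most an absolute constant times $d^2$. Hence

$$E_{n+1}\le E_n-2\lambda g(E_n)+\lambda\Delta,\qquad\lambda=c_2\gamma\epsilon,\quad\Delta=C\delta^2.$$

So $E$ falls by at least $\lambda g$ whenever $g\ge\Delta$, and it never rises by more than $\Delta$ in one step. Each of the conditions

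$$E\le E_s+2\Delta,\qquad E\le E_s-2\Delta,\qquad E\le E_m+2\Delta\tag{9}$$

therefore persists once it holds.

Away from the two critical values the motion is geometric. Above $E_s$, the difference $E-E_s$ is multiplied by at most $1-\lambda$ per step. Below $E_s$, the difference $E_s-E$ is multiplied by at least $1+\lambda$ until the midpoint is passed, and then $E-E_m$ is multiplied by at most $1-\lambda$. Thus, with

$$n_0=\lceil4\lambda^{-1}\ln h^{-1}\rceil,$$

the first condition in (9) holds after $n_0$ steps, and the second implies the third $n_0$ steps later. The third places the chain within $C\delta$ of a minimum, because the smallness of $\alpha$ gives $E-E_m\ge\frac12(w^2/2+U-E_m)$.

We now set

$$s=t_{n_0},\qquad \ell=\lceil2\epsilon^{-1}\ln s^{-1}\rceil,\qquad n_1=(J+2)\ell,\qquad n_f=2n_0+n_1+1.$$

From $\beta\ge e^{-2\gamma\epsilon}$ we find $\beta^{n_0}\ge h^{10/c_2}$ and $\beta^{n_1}\ge s^{1/10}$. Hence $t_{n_f}\ge h^\kappa$ with $\kappa=2+21/c_2$. Moreover,

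$$s^{11/10}\le t_n\le s\qquad\text{in the window }n_0\le n\le n_0+n_1.\tag{10}$$

Call a chain *uncaptured* if it starts in $\Omega$ and violates the third condition in (9) at $n=n_f$. Such a chain has $|E_n-E_s|\le2\Delta$ for $n_0\le n\le n_0+n_1+1$. By Eq. (8), it stays within $C\delta$ of a saddle throughout the window.

### C. Escape from the saddle

Measure $z$ from the saddle, and let $A$ be the Jacobian of $\Phi$ there. By Eq. (6), its eigenvalues $\mu_\pm$ are real, with

$$|\mu_\pm|=1+\tfrac{\epsilon}{2}\left(-\gamma\pm\sqrt{4+\gamma^2}\right)+O(\epsilon^2).$$

Put $\theta=e^{-\epsilon/2}$ and $\theta_0=e^{-3\epsilon/4}$. Then $|\mu_-|\le\theta_0$, $|\mu_+|\ge1/\theta_0$ and $\theta^\ell\le s$.

Suppose that $z_{n+1}=Az_n+e_n$ for $i\le n<j$, where $|e_n|\le\nu|z_n|+\delta'$ and $\nu$ is small enough. Then

$$|z_n|\le C\omega_n,\qquad\omega_n=\theta^{n-i}|z_i|+\theta^{j-n}|z_j|+\delta'.\tag{11}$$

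To see this, solve for the stable component forward from $i$ and for the unstable one backward from $j$. This gives $|z_n|\le C\omega_n+C\nu\sum_k\theta_0^{|n-k|}|z_k|$. Since $\omega_k\le\theta^{-|n-k|}\omega_n$, the ratio $M=\max_n|z_n|/\omega_n$ satisfies $M\le C+C\nu M$, and Eq. (11) follows.

For an uncaptured chain, Eq. (11) applies in the window with $\nu=O(\delta)$ and $\delta'=s^{2/5}$. Therefore

$$|z_n|\le Cs^{2/5}\qquad\text{for }n_0+\ell\le n\le n_0+(J+1)\ell.\tag{12}$$

For a true trajectory we may take $\delta'=0$, because $\sin x$ vanishes at the saddle. In the middle of the window, all uncaptured atoms then lie within $C\theta^{n_1/2}\le Cs^{(J+2)/2}$ of the saddle. By Eq. (10), this disk has area at most $Cs^J$ in the original variables $(x,p)$. The motion conserves $\|f\|_{3/2}$, so Hölder's inequality bounds the weight of the disk by $Cs^{J/3}\le Ch^R$. This proves the capture property for classical atoms.

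We now apply the capturing train with initial time scale $h$. Its set $\Omega$ contains the strip $|w|\le1$, so $\varpi=O(h^\infty)$. It delivers the atoms to a small neighborhood of $x=0$ (mod $2\pi$), $v=0$, which lies in the set $\Omega$ of the splitting train. We start that train with the time scale $t_{n_f}\in[h^\kappa,h]$ at which the first one ended. The two trains together use at most $Ch^{-\kappa^2}$ kicks, and after them

$$\mathrm{Prob}\left\{\mathrm{dist}(x,\pm x_*+2\pi\mathbb Z)>Ch^{2/5}\right\}\le Ch^R,\qquad\langle p^2\rangle^{1/2}\le Ch^{-\kappa^2}.\tag{13}$$

### D. An off-axis lens corrected to any order

For atoms initially at rest, kicks of strengths $a_j>0$ and flights of durations $b_j\ge0$ give

$$u_j=u_{j-1}-a_j\sin X_{j-1},\qquad X_j=X_{j-1}+b_ju_j,\qquad X_0=x,\quad u_0=0.\tag{14}$$

We show that for any $x_*\in(0,\pi/2)$ and any $r$, there is a finite sequence, of some length $k$, with

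$$X_k(x)=2\pi l+O(|x-x_*|^r),\qquad l\in\mathbb Z.\tag{15}$$

Since $X_k(x)-x$ is odd and periodic, the same lens works at all the points $\pm x_*+2\pi\mathbb Z$.

Consider first an auxiliary *movable* lattice. Its operations are flights $y\to y+bu$ and kicks $u\to u-a\sin(y+\phi)$ with $a>0$ and arbitrary phase $\phi$. It can imitate higher harmonics by the device used in [7]. Apply a kick $u\to u-G(y)/\sqrt b$, a flight of duration $b$, and the opposite kick. The result is

$$y'=y+bu-\sqrt b\,G(y),\qquad u'=u+\frac{G(y')-G(y)}{\sqrt b}.$$

This map is smooth in $\sqrt b$ up to $b=0$, where it becomes the kick $u\to u-GG'$. For $G=\sqrt{2a/m}\,\sin(my+\phi/2)$ we have $GG'=a\sin(2my+\phi)$.

By induction, each kick $a\sin(2^jy+\phi)$ is a limit of sequences of movable-lattice operations. The convergence holds with all $(y,u)$ derivatives, uniformly on compact sets of $(y,u)$ and of $a>0$. In each approximating sequence, the delays and phases are independent of $a$, and the strengths are positive continuous functions of $a$.

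Next, take a point source $(y,u)=(0,\xi)$. Apply a unit flight, the kick $u\to u-F(y)$ with

$$F(y)=\sum_{j=0}^{r-1}\sum_{m=0}^{3}a_{jm}\sin\left(2^jy+\frac{m\pi}{2}\right),$$

and another unit flight. The final position is $2\xi-F(\xi)$. Let $\mathcal J\in\mathbb R^r$ be the vector of its derivatives of orders $0,\dots,r-1$ at $\xi=0$.

The corresponding derivatives of the functions $e^{i2^j\xi}$ form an invertible Vandermonde matrix (compare [6]). We can therefore choose real coefficients $a_{jm}(\zeta)$, affine in $\zeta\in\mathbb R^r$, such that $\mathcal J=\zeta$. Adding a common constant to all $a_{jm}$ does not change $F$, so we may take them positive on the ball $|\zeta|\le1$. Replacing each harmonic by a good enough approximation gives a movable-lattice sequence with

$$|\mathcal J(\zeta)-\zeta|\le\tfrac12\qquad\text{for }|\zeta|\le1.$$

Finally we return to the fixed lattice, where an off-axis cloud can be made to move instead. After a kick of unit strength, the atom from $x_*$ would follow $X_*(\tau)=x_*-\tau\sin x_*$ in free flight. For a large parameter $\Lambda$, label the atoms by $x=x_*-\xi/(\Lambda\cos x_*)$ and put

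$$y=X-X_*(\tau),\qquad u=\Lambda\,dy/d\tau.$$

As $\Lambda\to\infty$, the values of $(y,u)$ just after this kick tend to $(0,\xi)$, with all $\xi$ derivatives. A flight of duration $\Lambda b$ acts as $y\to y+bu$. A kick of strength $a/\Lambda$ acts as $u\to u-a\sin[y+X_*(\tau)]$.

Any phase is thus available if we postpone the kick by at most $2\pi/\sin x_*$. This inserts an auxiliary flight with $b=O(1/\Lambda)$. In the same way we postpone the observation until $X_*$ is a multiple of $2\pi$. None of these times depends on $\zeta$.

For a fixed large $\Lambda$, the resulting map $\mathcal J(\zeta)$ is continuous and satisfies $|\mathcal J(\zeta)-\zeta|\le1$ on the unit ball. By Brouwer's theorem, $\zeta\mapsto\zeta-\mathcal J(\zeta)$ has a fixed point. There $\mathcal J=0$, which proves Eq. (15).

### E. The complete sequence

After the two trains we apply this lens with $r=2R$, on a short time scale $t$. It is realized by bunches of $\lceil a_j/(Pt)\rceil$ kicks and flights of durations $b_jt$, and it costs at most $C/t$ kicks.

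The variables $(x,tp)$ obey the recursion (14), with each $a_j$ changed by at most $Pt$ and with initial velocity $tp$. The steps are Lipschitz maps and their number is fixed. An atom entering the lens at $(x,p)$ therefore ends at

$$x_{\rm fin}=X_k(x)+O\big(t(1+|p|)\big).\tag{16}$$

Using $2L=\langle|e^{ix_{\rm fin}}-1|^2\rangle$ together with Eqs. (13) and (15), we obtain

$$L\le C\left(h^R+t^2h^{-2\kappa^2}\right).\tag{17}$$

Given $0<\eta<1$, choose $R>4\kappa^2/\eta$ and $h=N^{-2/R}$. Take $t$ proportional to $1/N$, so that the lens uses at most $N/2$ kicks. The two trains use only $O(N^{\eta/2})$ kicks, so the total is below $N$ for large $N$. Equation (17) now gives $L\le CN^{-2+\eta}$, which is the classical bound (1).

## III. Optimal squeezing in the quantum regime

We now take $[x,p]=i$ in Eq. (3). The initial state is a Gaussian mixture of plane waves with momenta $p_0$.

A kick adds $-P\sin x$ to the momentum operator, so $\langle p^2\rangle^{1/2}\le\sigma+NP$. The uncertainty relation gives $\langle p^2\rangle\langle\sin^2x\rangle\ge\langle\cos x\rangle^2/4$, and $\langle\sin^2x\rangle\le1-\langle\cos x\rangle^2$. Hence

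$$L_N\ge1-\left[1+\frac1{4(\sigma+NP)^2}\right]^{-1/2}\simeq\frac1{8N^2P^2}.\tag{18}$$

For the upper bound we use the sequence of Sec. II E. It suffices to prove Eq. (17) uniformly for normalized states on the line whose momentum wave functions are smooth and supported in $|p|\le h^{-1/2}$.

Indeed, the evolved operator $\cos x$ connects only momenta that differ by integers. A state of momentum width less than one therefore gives an average of the plane-wave values $L_{p_0}$. These are continuous in $p_0$, so they obey the same bound. The remaining plane waves have thermal weight $O(h^\infty)$.

### A. Capture of wave packets

The trains last longer than the Ehrenfest time of the saddle, so the correspondence principle alone is not enough. We use a wave-packet representation [11] and estimate the amplitude remaining at the saddle directly, in the spirit of the dispersion estimates of [12].

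For $z=(x,v)$ let

$$g_z^t(y)=(\pi t)^{-1/4}\exp\left[-\frac{(y-x)^2}{2t}+\frac{ivy}{t}\right],\qquad(\mathcal W_t\psi)(z)=\langle g_z^t|\psi\rangle.$$

The map $\mathcal W_t$ is an isometry into the square-integrable functions of $z$ with measure $dx\,dv/(2\pi t)$. The *weight* of a set now means the integral of $|\mathcal W_t\psi|^2$ over it. The marginals of this density are the distributions of $x$ and $tp$, smoothed by Gaussians of variance $t/2$.

Write $t=t_{n+1}$. Step $n$ is the unitary operator $S_n=e^{-itp^2/2}e^{iK_n\cos x/t}$. On amplitudes it acts as

$$T_n=\mathcal W_{t}S_n\mathcal W_{t_n}^\dagger,\qquad\|T_n\|\le1,$$

with kernel $\langle g_{z'}^{t}|S_n|g_z^{t_n}\rangle$. We propagate the Gaussian $g_{z'}^t$ backward through the flight and substitute $y=x+\sqrt t\,u$. Up to a bounded factor, the kernel becomes

$$\int du\,\exp\left[i\xi u+i\varphi(u)-\frac{\beta u^2}{2}-\frac{(u-a)^2}{2(1+i)}\right],$$

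where

$$a=\frac{x'-v'-x}{\sqrt t},\qquad\xi=\frac{\beta v-K_n\sin x-v'}{\sqrt t},$$

$$\varphi(u)=\frac{K_n}{t}\left[\cos(x+\sqrt t\,u)-\cos x+\sqrt t\,u\sin x\right].$$

Here $|\varphi'|\le C|u|$, and the higher derivatives of $\varphi$ are bounded uniformly in $t$. The Gaussian factors give rapid decay in $a$, and repeated integration by parts gives rapid decay in $\xi$. For every $j$, therefore,

$$|T_n(z',z)|\le C_j\left(1+\frac{|z'-\Phi(z)|}{\sqrt t}\right)^{-j}.\tag{19}$$

The same calculation applies to a quadratic kick potential, with $\Phi$ replaced by the corresponding linear map.

Let $\tilde T_n$ be $T_n$ with its kernel set to zero for $|z'-\Phi(z)|>t_n^{2/5}$. The row and column integrals of the discarded kernel are $O(t_n^\infty)$, so Schur's test gives $\|T_n-\tilde T_n\|=O(t_n^\infty)$. There are only $O(\ln h^{-1})$ steps. We may thus replace every $T_n$ by $\tilde T_n$ with total error $O(h^\infty)$, and any product of these operators and cutoffs has norm at most 2.

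The kernel of $\tilde T_{n_f-1}\cdots\tilde T_0$ is an integral over exactly the chains of Eq. (7). The part of it leading from $\Omega$ to $E>E_m+2\Delta$ involves only uncaptured chains, and they all satisfy Eq. (12).

Let $D$ be the disk in Eq. (12), and let $D'$ be a larger concentric disk of radius $\rho=Cs^{2/5}$. Both are repeated in every cell, and $1_D$, $1_{D'}$ denote the corresponding cutoffs. These cutoffs can be inserted at the times listed in Eq. (12) without changing the uncaptured amplitude. That amplitude then contains $J$ consecutive blocks of $\ell$ steps,

$$Q=1_D\,\tilde T_{n+\ell-1}\,1_{D'}\cdots1_{D'}\,\tilde T_n\,1_D.$$

A chain cannot jump between disks in different cells. Each block is therefore a direct sum over cells, and we need only estimate it at one saddle, $x=x_s$.

Up to a norm error $O(s^\infty)$, wave functions built from packets in $D'$ are confined to $|y-x_s|\le2\rho$. On this interval we replace $K_n\cos y$ by $K_n\cos x_s-\frac12K(y-x_s)^2\cos x_s$. By Eq. (10), the kick phase changes by at most

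$$C(\rho^2+\rho^4/t)\le Cs^{1/2}.$$

With total error $C\ell s^{1/2}$, we can thus replace all steps in $Q$ by the truncated steps of the linear map $A$.

By Eq. (11), a chain of this linear map with both ends in $D$ stays in $D'$, provided the constant in $\rho$ is large enough. The intermediate cutoffs can therefore be removed. After that the truncation can be undone, with error $O(s^\infty)$.

What remains is a quadratic-Hamiltonian propagator between two cutoffs $1_D$. Its kernel in the position representation has constant modulus $(2\pi|B|)^{-1/2}$, where

$$B=\frac{\partial x_{n+\ell}}{\partial p_n}=t_n(A^\ell)_{12}=t_n\beta\,\frac{\mu_+^\ell-\mu_-^\ell}{\mu_+-\mu_-}.$$

Since $|\mu_+|^\ell\ge1/s$, Eq. (10) gives $|B|\ge cs^{1/10}$. We restrict both positions to $|y-x_s|\le2\rho$ and bound the operator norm by the Hilbert–Schmidt norm. For small $h$ this yields

$$\|Q\|\le\frac{4\rho}{\sqrt{2\pi|B|}}+C\ell s^{1/2}\le Cs^{7/20}+C\ell s^{1/2}\le s^{1/3}.\tag{20}$$

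The uncaptured amplitude therefore has norm at most $Cs^{J/3}+O(h^\infty)\le Ch^R$. The amplitude that started outside $\Omega$ has norm $\sqrt\varpi$. Adding the two and squaring proves the capture property in the quantum case.

For our initial states, $\varpi=O(h^\infty)$ by the form of the momentum marginal. We apply the two trains in succession as before. The Gaussian smoothing of the position marginal is at most $\sqrt h$ with probability at least $1/2$. So the true probability of lying farther than $Ch^{2/5}+\sqrt h$ from $\pm x_*$ is at most twice the weight beyond $Ch^{2/5}$. The momentum bound follows from the number of kicks. Thus Eq. (13) holds for quantum atoms as well.

### B. Focusing of the captured wave packets

It remains to prove the quantum form of Eq. (16). Let $\hat x_j$ and $\hat u_j$ be the Heisenberg operators of $x$ and $tp$ after $j$ steps of the lens. They obey Eq. (14), with $\hat u_0=tp$ and with each $a_j$ changed by at most $Pt$.

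Regard the classical functions $X_j(x)$ and $u_j(x)$ as multiplication operators, and put $\|\psi\|_*=\|\psi\|+\|p\psi\|$. We claim that for every smooth, rapidly decreasing $\psi$,

$$\|(\hat x_j-X_j)\psi\|+\|(\hat u_j-u_j)\psi\|\le Ct\|\psi\|_*.\tag{21}$$

This is clear for $j=0$. For the induction step we use Duhamel's formula,

$$e^{\pm i\hat x_j}-e^{\pm iX_j}=\pm i\int_0^1d\vartheta\;e^{\pm i\vartheta\hat x_j}(\hat x_j-X_j)\,e^{\pm i(1-\vartheta)X_j}.$$

The first exponential in the integral is unitary. The last is bounded in the norm $\|\cdot\|_*$, because $X_j'$ is periodic and hence bounded. Equation (21) at step $j$ therefore implies

$$\|(e^{\pm i\hat x_j}-e^{\pm iX_j})\psi\|\le Ct\|\psi\|_*.$$

The same bound holds for the difference of the sines, and the recursion then gives Eq. (21) at step $j+1$.

For the state $\psi$ entering the lens, we conclude that

$$\sqrt{2L}=\|(e^{i\hat x_k}-1)\psi\|\le\|(e^{iX_k}-1)\psi\|+Ct\|\psi\|_*.$$

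Equations (13) and (15) again give Eq. (17). The choice of $R$, $h$ and $t$ made in Sec. II E proves the quantum bound (1). Together with Eqs. (4) and (18), this establishes Eq. (2).

## IV. Summary

We have found the exponent that governs optimal squeezing by identical kicks of a fixed optical lattice. The localization factor can decrease as $N^{-2+\eta}$ for any $\eta>0$, compared with $N^{-1/2}$ for accumulative squeezing. The width of the atomic distribution accordingly improves from $N^{-1/4}$ to nearly $N^{-1}$. The lower bounds (4) and (18) use only the total impulse, so other pulse shapes, repulsive kicks or a moving lattice cannot improve the exponent at the same total pulse area.

The sequence does not use quantum revivals. The same timings serve classical and quantum atoms at all temperatures, apart from one preliminary kick and flight for classical atoms at $\sigma=0$.

The result is asymptotic and concerns ideal $\delta$-kicks. We have not estimated the constant in Eq. (1), which may be very large, and we claim no improvement on the few-pulse optima of [2]. It remains open whether the factor $N^\eta$ can be removed, and whether classical atoms at exactly zero temperature can be squeezed faster than $N^{-2}$.
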